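\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\DF}{\mathcal{E}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of the Borel theorem on p.c.f. fractals]{A short proof of the Borel theorem
and of the existence of smooth bumps and partitions on p.c.f. fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Rogers, Strichartz and Teplyaev proved that on a p.c.f.\ fractal with regular harmonic structure
the jet of a smooth function at a boundary point of a cell can be prescribed arbitrarily, and
deduced that smooth functions decompose subordinate to any open cover. Their proof starts from a
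bump function obtained as the fixed point of a nonlinear operator. We prove the Borel theorem
directly, by an orthogonality argument in $L^{2}$ that uses only the Green's operator and the
Gauss-Green formula. Partitions, cutoffs and bumps follow from it. We also shorten their heat
semigroup construction of cutoffs on metric measure spaces and remove its spectral gap hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

In analysis on fractals \cite{Kigami,Strichartz} a function is called smooth when all its iterated
Laplacians are continuous. Such functions are hard to localize, because they do not in general form
an algebra \cite{BST}. To finite order one can use the multiharmonic splines of Strichartz and
Usher \cite{SU}. To infinite order the problem was solved by Rogers, Strichartz and Teplyaev
\cite{RST}, who showed that a post-critically finite (p.c.f.) fractal with regular harmonic
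structure carries smooth bump functions, satisfies a Borel theorem, and admits partitions of smooth
functions subordinate to open covers. These results underlie the distribution theory of \cite{RS}
and are used in the study of Sobolev spaces in \cite{CQ}. Both papers take them from \cite{RST},
and we know of no other proof of the Borel theorem in this generality.

Most of the work in that proof goes into the bump. It is the fixed point of a nonlinear operator
built from rescaled copies of a function on cells at two scales, and the operator is shown to be a
contraction using pointwise bounds for the Green's function and perturbation estimates for a linear
system. Functions with a single nonzero jet term are then made from the bump by another
perturbation argument, and are rescaled and summed.

Here we go in the opposite direction and prove the Borel theorem first (Theorem~\ref{borel} and
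Corollary~\ref{localborel}). The point is that the $L^{2}$ norm of a smooth function puts no
constraint on its boundary values and normal derivatives, and that this takes only a few lines to
check by duality. The proof of Theorem~\ref{borel} involves no bump, no fixed point and no scaling,
and its only estimate is the boundedness of the Green's operator from $L^{2}$ to the continuous
functions. The partition theorem (Theorem~\ref{partition}) follows by taking one piece for each
vertex at a fixed scale, and bumps are obtained by partitioning the constant function
(Corollary~\ref{cutoff}).

Several ingredients are borrowed. Adding one small correction for each order of the jet is the
classical way to prove Borel's theorem. It is also used in \cite{RST}, as are powers of the Green's
operator to shift the order, and the gluing of jets on cells. The treatment of such interpolation
problems by duality goes back to Eidelheit \cite{Eidelheit}. The step from Lemma~\ref{density} to
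Lemma~\ref{small} is a case of a theorem of Yamabe \cite{Yamabe}, for which we include the short
proof. A related finite codimension argument lies behind Schm\"udgen's results \cite{Schmudgen} on
smooth vectors of symmetric operators with finite deficiency indices.

The paper \cite{RST} has a second, independent construction, in which the heat semigroup is used to
make cutoffs and non-negative bumps on more general spaces. In Section~\ref{heatsection} we keep
its recursion but replace the five lemmas on convergence and continuity by one Duhamel series
(Theorem~\ref{heat}). That section is not needed for the p.c.f.\ results.

\subsection*{Setting}

Until Section~\ref{heatsection}, $X$ is a connected p.c.f.\ self-similar set with contractions
$F_{1},\dotsc,F_{N}$ and finite boundary $V_{0}$. It carries the energy $\DF$ of a regular harmonic
structure with factors $0<r_{j}<1$, and a self-similar probability measure $\mu$ with weights
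$0<\mu_{j}<1$. In particular $\mu$ has full support. Functions are real valued, and
$\langle\cdot,\cdot\rangle$ is the inner product of $L^{2}=L^{2}(\mu)$.

A function $u\in\dom(\DF)$ is in $\dom(\Delta)$, with $\Delta u=f$, if $f$ is continuous and
$\DF(u,v)=-\langle f,v\rangle$ for every $v\in\dom(\DF)$ that is zero on $V_{0}$. The space of
smooth functions is $\Sm=\bigcap_{k}\dom(\Delta^{k})$. We use three basic facts from Chapter~3 of
\cite{Kigami}.
\begin{enumerate}
\item[(a)] For each $a\in\R^{V_{0}}$ there is a unique $h_{a}$ with $\Delta h_{a}=0$ and
$h_{a}|_{V_{0}}=a$.
\item[(b)] The Dirichlet Laplacian on $L^{2}$ has an inverse $G$, the Green's operator, with a
continuous symmetric kernel. Thus $G$ is injective, compact and self-adjoint on $L^{2}$, and
bounded from $L^{2}$ to $C(X)$. Every $Gf$ vanishes on $V_{0}$, and if $f$ is continuous then
$Gf\in\dom(\Delta)$ and $\Delta Gf=f$.
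\item[(c)] Each $u\in\dom(\Delta)$ has normal derivatives $\partial_{n}u\in\R^{V_{0}}$, and
satisfies the Gauss-Green formula
$\DF(u,v)=-\langle\Delta u,v\rangle+v|_{V_{0}}\cdot\partial_{n}u$ for all $v\in\dom(\DF)$.
\end{enumerate}
By (b), $G$ maps $\Sm$ into itself, and the eigenfunctions of $G$ are smooth, so $\Sm$ is dense in
$L^{2}$. Since $\DF(Gf,h_{a})=0$, (c) gives
\begin{equation}\label{green}
    a\cdot\partial_{n}Gf=\langle h_{a},f\rangle
    \qquad\text{for $a\in\R^{V_{0}}$ and $f\in C(X)$.}
\end{equation}

\subsection*{Jets and cells}

We collect the boundary data of $u\in\dom(\Delta)$ in the vector
\begin{equation*}
    Bu=(u|_{V_{0}},\partial_{n}u)\in W,\qquad W=\R^{V_{0}}\oplus\R^{V_{0}}.
\end{equation*}
The \emph{jet} of $u\in\Sm$ at $q\in V_{0}$ is the sequence of pairs
$(\Delta^{k}u(q),\partial_{n}\Delta^{k}u(q))$, $k\geq0$. If $u_{i}\to u$ and $\Delta u_{i}\to f$
uniformly, then passing to the limit in $u_{i}=h_{u_{i}|_{V_{0}}}+G\Delta u_{i}$ and in
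\eqref{green} shows that $\Delta u=f$ and $Bu_{i}\to Bu$. Hence if $u_{l}\in\Sm$ and
$\sum_{l}\Delta^{k}u_{l}$ converges uniformly for each $k$, then $\sum_{l}u_{l}$ is smooth and its
jets may be computed term by term.

An \emph{$m$-cell} is a set $C=F_{w}(X)$, where $F_{w}=F_{w_{1}}\circ\dotsb\circ F_{w_{m}}$. Its
vertices are the points of $F_{w}(V_{0})$, and $V_{m}\supset V_{0}$ is the set of all vertices of
$m$-cells. Distinct $m$-cells meet only in common vertices, and the largest diameter of an $m$-cell
tends to zero as $m\to\infty$ \cite[Section~1.3]{Kigami}. A function $u$ on $C$ is smooth if
$u\circ F_{w}\in\Sm$, and its jets at the vertices of $C$ are defined using
\begin{equation}\label{scaling}
    (\Delta u)\circ F_{w}=(r_{w}\mu_{w})^{-1}\Delta(u\circ F_{w}),\qquad
    \partial_{n}^{C}u(F_{w}q)=r_{w}^{-1}\partial_{n}(u\circ F_{w})(q),
\end{equation}
where $r_{w}=\prod_{i} r_{w_{i}}$ and $\mu_{w}=\prod_{i}\mu_{w_{i}}$.

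Summing (c) over the $m$-cells gives the standard \emph{matching conditions} (see
\cite{Strichartz} or \cite[Section~2]{RS}). Smooth functions $u_{C}$ on the $m$-cells are the
restrictions of some $u\in\Sm$ if and only if, for every $k\geq0$ and $p\in V_{m}$, the values
$\Delta^{k}u_{C}(p)$ agree for all $C\ni p$, and
\begin{equation*}
    \sum_{C\ni p}\partial_{n}^{C}\Delta^{k}u_{C}(p)=0\qquad\text{if $p\notin V_{0}$.}
\end{equation*}
For $p\in V_{0}$ this sum is then $\partial_{n}\Delta^{k}u(p)$.

\section{A Borel theorem by duality}\label{borelsection}

It may help to begin with the unit interval. There one can change the values and first derivatives
of a function $v$ at the endpoints at almost no cost in $L^{2}$ norm. If $v$ is small in $L^{2}$,
then $G^{l}v$ and its first $l-1$ Laplacians are uniformly small, while its boundary data of order
$l$ are those of $v$. If $v$ is also orthogonal to the polynomials of degree less than $2l$, then
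the boundary data of lower order vanish. So $G^{l}v$ can serve as the $l$-th term of a Borel
series. The next two lemmas produce such $v$ on $X$.

\begin{lemma}\label{density}
The subspace $\Gamma=\{(v,Bv):v\in\Sm\}$ is dense in $L^{2}\oplus W$.
\end{lemma}

\begin{proof}
Let $(g,a,b)$ be orthogonal to $\Gamma$, so that
\begin{equation*}
    \langle g,v\rangle+a\cdot v|_{V_{0}}+b\cdot\partial_{n}v=0\qquad\text{for all $v\in\Sm$.}
\end{equation*}
Taking $v=Gf$ and using \eqref{green} gives $\langle Gg+h_{b},f\rangle=0$ for all $f\in\Sm$. The
continuous function $Gg+h_{b}$ is therefore identically zero. Its restriction to $V_{0}$ is $b$, so
$b=0$. Then $Gg=0$, so $g=0$. Finally, $v=h_{a}$ gives $a=0$.
\end{proof}

\begin{lemma}\label{small}
Let $H\subset L^{2}$ be a finite dimensional subspace and $z\in W$. There are $v\in\Sm$ of
arbitrarily small $L^{2}$ norm with $v\perp H$ and $Bv=z$.
\end{lemma}

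\begin{proof}
Let $\Pi$ be the orthogonal projection of $L^{2}\oplus W$ onto $E=H\oplus W$. By
Lemma~\ref{density}, $\Pi\Gamma$ is a dense subspace of the finite dimensional space $E$, so equals
$E$. Hence there is a linear, and necessarily bounded, map $R:E\to\Gamma$ with $\Pi R=I$. Take
$x_{i}\in\Gamma$ converging to $x=(0,z)$. Then $y_{i}=x_{i}+R(x-\Pi x_{i})$ lies in $\Gamma$,
satisfies $\Pi y_{i}=x$, and converges to $x$. Writing $y_{i}=(v_{i},Bv_{i})$, we have
$v_{i}\perp H$, $Bv_{i}=z$ and $\|v_{i}\|_{2}\to0$.
\end{proof}

\begin{theorem}\label{borel}
For any sequences $\rho_{k},\sigma_{k}\in\R^{V_{0}}$ there is $u\in\Sm$ such that
$\Delta^{k}u|_{V_{0}}=\rho_{k}$ and $\partial_{n}\Delta^{k}u=\sigma_{k}$ for all $k\geq0$.
\end{theorem}

\begin{proof}
We define $u_{l}=G^{l}v_{l}$ recursively for $l\geq0$. By Lemma~\ref{small} we may choose
$v_{l}\in\Sm$ orthogonal to $G^{j}h_{a}$ for all $0\leq j<l$ and $a\in\R^{V_{0}}$, with
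\begin{equation}\label{recursion}
    Bv_{l}=(\rho_{l},\sigma_{l})-\sum_{i<l}B\Delta^{l}u_{i},
\end{equation}
and with $\|v_{l}\|_{2}$ so small that $\|G^{j}v_{l}\|_{\infty}\leq2^{-l}$ for $1\leq j\leq l$.

If $k<l$, the function $\Delta^{k}u_{l}=G^{l-k}v_{l}$ is bounded by $2^{-l}$ and vanishes on
$V_{0}$. Its normal derivatives vanish too, because by \eqref{green}
\begin{equation*}
    a\cdot\partial_{n}G^{l-k}v_{l}=\langle h_{a},G^{l-k-1}v_{l}\rangle
    =\langle G^{l-k-1}h_{a},v_{l}\rangle=0\qquad\text{for all $a$.}
\end{equation*}
So $\sum_{l}\Delta^{k}u_{l}$ converges uniformly for each $k$, the function $u=\sum_{l}u_{l}$ is
smooth, and \eqref{recursion} gives
\begin{equation*}
    B\Delta^{k}u=\sum_{l<k}B\Delta^{k}u_{l}+Bv_{k}=(\rho_{k},\sigma_{k}).\qedhere
\end{equation*}
\end{proof}

Since all the boundary jets are prescribed at once, the support can be controlled by working on
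small cells. The two parts of the following result give Corollary~4.4 and Theorem~4.3 of
\cite{RST}.

\begin{corollary}\label{localborel}
\textup{(i)} On any cell there is a smooth function with arbitrarily prescribed jets at all of the
vertices.

\textup{(ii)} Let $q\in V_{0}$, let $\Omega$ be a neighborhood of $q$, and let
$\rho_{k},\sigma_{k}$ be real sequences. There is $u\in\Sm$ supported in $\Omega$ with
$\Delta^{k}u(q)=\rho_{k}$ and $\partial_{n}\Delta^{k}u(q)=\sigma_{k}$ for all $k\geq0$.
\end{corollary}

\begin{proof}
By \eqref{scaling}, composition with $F_{w}$ multiplies each jet term by a nonzero constant, so (i)
follows from the theorem. For (ii), take $m$ so large that the $m$-cells containing $q$ lie in
$\Omega$, and let $d$ be the number of these cells. On each of them prescribe the jet
$(\rho_{k},\sigma_{k}/d)$ at $q$ and the zero jet at the other vertices. On the remaining $m$-cells
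take the zero function. The matching conditions hold, and the resulting function has the required
jet.
\end{proof}

\begin{remark}
Fix $L$ and $\epsilon>0$. In the proof of Theorem~\ref{borel} the functions $v_{0},\dotsc,v_{L}$
need not be small, so they can be chosen to depend linearly on the data. Replacing $2^{-l}$ by
$\epsilon2^{-l}$ for $l>L$ then gives
$\|\Delta^{k}u\|_{\infty}\leq C(L)\sum_{l\leq L}(|\rho_{l}|+|\sigma_{l}|)+\epsilon$ for $k\leq L$.
\end{remark}

\section{Partitions, cutoffs and bumps}\label{partitionsection}

The matching conditions hold at a vertex if the jets there all come from one smooth function, and
they also hold if those jets are all zero. This suggests splitting a smooth function into pieces
that each keep the jets at a single vertex. Doing so proves Theorem~5.1 of \cite{RST} without an
induction over the cover.

\begin{theorem}\label{partition}
Given an open cover of $X$, every $f\in\Sm$ is a finite sum of smooth functions, each supported in
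a member of the cover.
\end{theorem}

\begin{proof}
For $p\in V_{m}$ let $S_{p}$ be the union of the $m$-cells containing $p$. The cover has a Lebesgue
number, so we may fix $m$ such that each of the closed sets $S_{p}$ lies in a member of the cover.

On an $m$-cell $C$ write $f|_{C}=\sum_{p}f_{C,p}$, where $p$ runs over the vertices of $C$, and
$f_{C,p}$ is smooth on $C$ with the jet of $f|_{C}$ at $p$ and the zero jet at the other vertices.
To do this, obtain all but one of the summands from Corollary~\ref{localborel}(i), and let the last
be the remainder, which automatically has the right jets.

Let $f_{p}$ be $f_{C,p}$ on each $m$-cell $C\ni p$ and zero on the other $m$-cells. Its jets at $p$
are those of $f$, and its jets at all other points of $V_{m}$ are zero, so it is smooth. It is
supported in $S_{p}$, and $f=\sum_{p\in V_{m}}f_{p}$.
\end{proof}

\begin{corollary}\label{cutoff}
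Let $K\subset U\subset X$ with $K$ compact and $U$ open. For each $f\in\Sm$ there is $u\in\Sm$ that
is supported in $U$ and equals $f$ on a neighborhood of $K$.
\end{corollary}

\begin{proof}
Apply the theorem to the cover $\{U,X\setminus K\}$ and sum the pieces supported in $U$. Each of
the others vanishes near $K$.
\end{proof}

Taking $f=1$ gives a smooth bump. In particular, for any compact $K\subset X\setminus V_{0}$ there
is a smooth function that is exactly $1$ on $K$ and vanishes near $V_{0}$. This contains the
existence of bumps proved in Theorem~3.8 of \cite{RST}, where the bump is within $\epsilon$ of $1$
on $K$. The auxiliary operator of that theorem plays no role here.

\section{Cutoffs from the heat operator}\label{heatsection}

Now let $(X,\dist)$ be any metric space with a Borel measure $\mu$. As usual we take $\mu$ to have
full support, so that continuous representatives are unique. Let $\Delta$ be a non-positive
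self-adjoint operator on $L^{2}$, let $P_{t}=e^{t\Delta}$, and let $\mathcal{D}$ be the
intersection of the $L^{2}$ domains of the powers of $\Delta$. We call $v\in\mathcal{D}$ smooth if
every $\Delta^{k}v$ is continuous. By the spectral theorem $P_{t}$ is a contraction and
$\|\Delta^{k}P_{t}\|_{2,2}\leq c_{k}t^{-k}$.

Write $\chi_{A}$ for the characteristic function of $A$, and $D(t,d)$ for the supremum of
$\|\chi_{A}P_{t}\chi_{A'}\|_{2,2}$ over Borel sets with $\dist(A,A')\geq d$. Fix $\delta>0$ and
assume there is a decreasing summable sequence $t_{j}>0$ such that
\begin{equation}\label{offdiagonal}
    C_{k}=\sum_{j\geq1}t_{j+1}^{-k}D_{j}<\infty\quad\text{for all $k\geq0$,}
    \qquad\text{where } D_{j}=D(t_{j},\delta2^{-j}).
\end{equation}
Section~2 of \cite{RST} assumes this for all small $\delta$, together with a spectral gap. Put
$s_{j}=\sum_{i>j}t_{i}$.

\begin{theorem}\label{heat}
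Let $K\subset X$ be nonempty, let $\phi=P_{T}f$ with $f\in L^{2}$ and $T>0$, and take $m\geq1$ with
$s_{m}\leq T$. There is $v\in\mathcal{D}$ that equals $\phi$ where $\dist(x,K)<\delta$, vanishes
where $\dist(x,K)>2\delta$, and satisfies
\begin{equation}\label{heatbound}
    \|\Delta^{k}v\|_{2}\leq c_{k}\bigl(s_{m}^{-k}+3e^{2C_{0}}C_{k}\bigr)\|f\|_{2}
    \qquad\text{for all $k\geq0$.}
\end{equation}
It has the following further properties.
\begin{enumerate}
\item[(i)] If $P_{t}$ preserves positivity and $f\geq0$, then $0\leq v\leq\phi$.
\item[(ii)] If $P_{t}$ has a continuous heat kernel, and $p(t,x,x)\leq Ct^{-2\nu}$ for some integer
$\nu\geq0$, all $x$ and all $t\leq s_{1}$, then $v$ is smooth.
\end{enumerate}
\end{theorem}

Following \cite{RST}, we alternately run the heat flow and reset the function near $K$ and far from
$K$. The simplification is to follow the errors made by resetting. The $j$-th error has size
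$O(D_{j})$, and the rest of the construction smooths it for a total time $s_{j}\geq t_{j+1}$.

\begin{proof}
For $j\geq m$ let $\phi_{j}=P_{T-s_{j}}f$, and divide $X$ into
\begin{equation*}
    K_{j}=\{x:\dist(x,K)<\delta(1+2^{-j})\},\qquad
    L_{j}=\{x:\dist(x,K)>\delta(2-2^{-j})\}
\end{equation*}
and the remaining set $A_{j}$. Put $u_{m}=e_{m}=\chi_{K_{m}}\phi_{m}$, and for $j>m$ put
\begin{equation*}
    u_{j}=\chi_{K_{j}}\phi_{j}+\chi_{A_{j}}P_{t_{j}}u_{j-1},\qquad e_{j}=u_{j}-P_{t_{j}}u_{j-1}.
\end{equation*}
Since $\phi_{j}=P_{t_{j}}\phi_{j-1}$, we have
\begin{equation*}
    e_{j}=\chi_{K_{j}}P_{t_{j}}(\phi_{j-1}-u_{j-1})-\chi_{L_{j}}P_{t_{j}}u_{j-1}.
\end{equation*}
Here $\phi_{j-1}-u_{j-1}$ vanishes on $K_{j-1}$ and $u_{j-1}$ vanishes on $L_{j-1}$. The
complements of these sets are at distance at least $\delta2^{-j}$ from $K_{j}$ and $L_{j}$
respectively. Hence $\|e_{j}\|_{2}\leq D_{j}M_{j-1}$, where $M_{j}=\|f\|_{2}+2\|u_{j}\|_{2}$. From
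$\|u_{j}\|_{2}\leq\|u_{j-1}\|_{2}+\|e_{j}\|_{2}$ we get $M_{j}\leq(1+2D_{j})M_{j-1}$, so
$M_{j}\leq3e^{2C_{0}}\|f\|_{2}$ for all $j$. By \eqref{offdiagonal},
\begin{equation}\label{errors}
    \sum_{j\geq m}s_{j}^{-k}\|e_{j}\|_{2}\leq\bigl(s_{m}^{-k}+3e^{2C_{0}}C_{k}\bigr)\|f\|_{2}.
\end{equation}
As each $\Delta^{k}$ is closed, the function
\begin{equation*}
    v=\sum_{j\geq m}P_{s_{j}}e_{j}
\end{equation*}
lies in $\mathcal{D}$ and satisfies \eqref{heatbound}. Unwinding the definition of $e_{j}$ gives
$u_{i}=\sum_{j=m}^{i}P_{s_{j}-s_{i}}e_{j}$, which tends to $v$ in $L^{2}$ by strong continuity of
$P_{t}$ and dominated convergence. Since $\phi_{i}\to\phi$, the function $v$ has the stated values
near $K$ and far from $K$.

In case (i), induction gives $0\leq u_{j}\leq\phi_{j}$, and we pass to the limit. In case (ii), the
identity $\langle p(t,x,\cdot),p(t,y,\cdot)\rangle=p(2t,x,y)$ shows that for $s\leq s_{1}$ the map
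$x\mapsto p(s/2,x,\cdot)$ is continuous into $L^{2}$, with norm at most $C^{1/2}s^{-\nu}$. So
$\Delta^{k}P_{s_{j}}e_{j}=P_{s_{j}/2}\Delta^{k}P_{s_{j}/2}e_{j}$ is continuous and bounded by
$C^{1/2}2^{k}c_{k}s_{j}^{-k-\nu}\|e_{j}\|_{2}$. By \eqref{errors} the series for $\Delta^{k}v$
converges uniformly.
\end{proof}

With $\delta=\epsilon/3$ this gives Theorem~2.2 of \cite{RST}, with a different constant in the
estimate. (The constant there comes from a bound $\|P_{t}-I\|_{2,2}=O(t)$, which holds only for
bounded $\Delta$ and is not used above.) Part (ii) gives their Theorem~2.7, whose hypothesis is a
continuous kernel with the sub-Gaussian bound
\begin{equation}\label{subgaussian}
    0\leq p(t,x,y)\leq\gamma_{1}t^{-\alpha/\beta}
    \exp\Bigl(-\gamma_{2}\bigl(\dist(x,y)^{\beta}/t\bigr)^{1/(\beta-1)}\Bigr).
\end{equation}
If also $\mu(X)<\infty$ and $P_{t}1=1$, as for a Neumann Laplacian, then $f=1$ yields a smooth bump
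with values in $[0,1]$, and so their Corollary~2.9.

\begin{remark}
The restriction to functions $\phi=P_{T}f$ can be removed when \eqref{offdiagonal} holds with
$t_{j}=\theta^{j}$ for some $0<\theta<1$. This is so if $\mu(X)<\infty$ and \eqref{subgaussian}
holds: with $\theta=4^{-\beta}$, the bound $D(t,d)\leq\mu(X)\sup_{\dist(x,y)\geq d}p(t,x,y)$ makes
$D_{j}$ decay faster than any exponential.

Indeed, given $\phi\in\mathcal{D}$, split it according to the spectral intervals $[0,1/s_{1}]$ and
$(1/s_{m-1},1/s_{m}]$, $m\geq2$, of $-\Delta$. The $m$-th piece is $P_{s_{m}}f_{m}$ for some
$f_{m}\in L^{2}$, and $\|f_{m}\|_{2}\leq e\,s_{m-1}^{l}\|\Delta^{l}\phi\|_{2}$ for $m\geq2$ and all
$l$. As $s_{m}=\theta s_{m-1}$, we have $\sum_{m}s_{m}^{-k}\|f_{m}\|_{2}<\infty$ for every $k$. By
\eqref{heatbound} the cutoffs of the pieces sum to a cutoff of $\phi$ in $\mathcal{D}$. In case
(ii) the uniform bounds at the end of the proof show that it is smooth. Thus
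Corollary~\ref{cutoff} has an analogue on these spaces, with no loss of smoothness.
\end{remark}

\end{document}
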